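\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\CH}[1]{\mathit{CH}(#1)}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem*{problem*}{Problem}

\title{Plane Bichromatic Trees with Individual Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ and $B$ be disjoint sets of red and blue points in the plane, $n$ points in total and no three on a line. Give each red point a degree bound of at least two and each blue point a degree bound of at least three. We show that there is a non-crossing red--blue spanning tree that respects these bounds if and only if the bounds of each color add up to at least $n-1$. Neither the two nor the three can be lowered. In particular, for $|B|\leqslant|R|$, the bound $\max\{3,\lceil (|R|-1)/|B|\rceil+1\}$ of Biniaz, Bose, Maheshwari, and Smid can be achieved with every red point having degree at most two.
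\end{abstract}

\section{Introduction}

Let $R$ and $B$ be disjoint non-empty sets of points in the plane, colored red and blue respectively, and let $n=|R|+|B|$. All point sets in this paper are in {\em general position}: no line contains three of the points. A {\em bichromatic tree} on $R\cup B$ is a spanning tree in which every edge is a straight-line segment with one red and one blue endpoint. It is {\em plane} if no two of its edges cross. Abellanas et al.~\cite{Abellanas} asked how small the maximum degree of such a tree can be made. We study the version in which every point has its own bound.

\begin{problem*}
Given a positive integer $f(v)$ for each $v\in R\cup B$, find a plane bichromatic tree on $R\cup B$ in which every point $v$ has degree at most $f(v)$.
\end{problem*}

Each of the $n-1$ edges of the tree has an endpoint of each color. Hence, even if crossings are allowed, it is necessary that
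\begin{equation}\label{count}
\sum_{r\in R}f(r)\geqslant n-1 \qquad\text{and}\qquad \sum_{b\in B}f(b)\geqslant n-1 .
\end{equation}

There are two situations in which \eqref{count} is not enough. First, if $f\equiv 2$, then we are asking for a plane alternating Hamiltonian path, and there are sets with $|R|=|B|$ that have none~\cite{Abellanas}. Second, a single point with bound $1$ can be an obstacle. Put $r_1,\dots,r_5,b_1,b_2$ in convex position in this order, let $f(r_3)=1$, and let $f=3$ elsewhere. Then \eqref{count} holds, and both blue points must have degree three. The edges $b_1r_i$ and $b_2r_j$ cross when $i<j$. Thus $b_2$ is adjacent to $r_1,r_2,r_3$ and $b_1$ is adjacent to $r_3,r_4,r_5$, which violates the bound at $r_3$.

We show that \eqref{count} is enough whenever no point has bound $1$ and the points with bound $2$ all have the same color.

\subsection{Previous Work}

Suppose that $|B|\leqslant|R|$ and let $\delta=\lceil(|R|-1)/|B|\rceil$. Abellanas et al.~\cite{Abellanas} obtained plane bichromatic trees of maximum degree $O(|R|/|B|+\log|B|)$. Kaneko~\cite{Kaneko} obtained degree three for $|R|=|B|$. Biniaz, Bose, Maheshwari, and Smid~\cite{Biniaz} proved the bound $\max\{3,\delta+1\}$, which is tight as a single bound for all points; it is still the bound quoted in recent work~\cite{Akitaya}. For $|R|=k|B|$ with $k\geqslant 2$, their construction also keeps the red degrees at most three. Hoffmann and T\'oth~\cite{Hoffmann} showed that a plane bichromatic graph without isolated vertices can be made connected by adding at most two edges per vertex.

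Individual degrees have been treated when edges may join points of the same color. Tamura and Tamura~\cite{Tamura} realized every degree sequence of a tree by a plane tree on an uncolored point set. Kano, Noguchi, and Orden~\cite{KNO} constructed plane trees whose leaves are the points of one color, with individual bounds on the other color. Kano, Suzuki, and Uno~\cite{KSU} found plane properly colored trees of degree three on multicolored sets in which no color occurs more than $\lceil n/2\rceil$ times. For alternating paths see~\cite{Mulzer,Soukup}, and for a survey see~\cite{KU}.

\subsection{Our Results}

\begin{theorem}\label{main}
Let $R$ and $B$ be disjoint non-empty point sets with $R\cup B$ in general position. Let $f$ be an integer function with $f\geqslant 2$ on $R$ and $f\geqslant 3$ on $B$. Then $R\cup B$ has a plane bichromatic tree in which every point $v$ has degree at most $f(v)$ if and only if \eqref{count} holds.
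\end{theorem}

No relation between $|R|$ and $|B|$ is assumed, and the colors may be exchanged. By the two examples above, neither lower bound on $f$ can be decreased. The theorem has the following consequences. The first strengthens the theorems of~\cite{Kaneko} and~\cite{Biniaz}; its bound on the red degrees is optimal whenever $|B|\geqslant 2$.

\begin{corollary}\label{cor-two}
If $|B|\leqslant|R|$, then there is a plane bichromatic tree in which every blue point has degree at most $\max\{3,\delta+1\}$ and every red point has degree at most $2$.
\end{corollary}

The second determines all pairs of uniform bounds for which counting is the only obstacle.

\begin{corollary}\label{cor-pair}
Let $(\Delta_R,\Delta_B)\neq(2,2)$ be a pair of positive integers. There is a plane bichromatic tree with red degrees at most $\Delta_R$ and blue degrees at most $\Delta_B$ if and only if $\Delta_R|R|\geqslant n-1$ and $\Delta_B|B|\geqslant n-1$.
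\end{corollary}

The third says that the degrees of one color can be prescribed exactly.

\begin{corollary}\label{cor-exact}
Let $d(b)\geqslant 2$, for $b\in B$, be integers with sum $n-1$. There is a plane bichromatic tree in which every $b\in B$ has degree exactly $d(b)$ and every red point has degree at most $3$. If $d(b)\geqslant 3$ for all $b$, then the red degrees can be made at most $2$.
\end{corollary}

In Section~\ref{prelim} we introduce our tools. Section~\ref{core} contains the main step, in which all red bounds are two. In Section~\ref{general} we derive Theorem~\ref{main}, its corollaries, and a version for more than two colors.

Several ingredients come from Biniaz et al.~\cite{Biniaz}: weighted radial sweeps, mutual recursion on trees rooted at the convex hull, the comparison of two facing convex chains (see also Claverol et al.~\cite{Claverol}), and the merging of nearby copies of a point. Their recursion joins two subtrees to a third through a red point of degree three. To avoid this, we carry through the induction {\em two} blue points of reduced capacity, and we keep them on a common blue path of the convex hull.

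\section{Preliminaries}\label{prelim}

For a set $Z$ of colored points, $R_Z$ and $B_Z$ are its red and blue points, and $\CH{Z}$ is its convex hull. We write $Z-p$ for $Z\setminus\{p\}$. A {\em hull path} of $Z$ is a path, possibly a single vertex, along the boundary of $\CH{Z}$. A point $p$ outside $\CH{Z}$ {\em sees} a vertex $q$ of $\CH{Z}$ if the segment $pq$ meets $\CH{Z}$ only in $q$. If the points of $Z$ are ordered radially around such a point $p$, then $p$ sees the first and the last one.

\subsection{Instances and Weights}

An {\em instance} is a set $P$ of red and blue points together with a positive integer {\em capacity} $f(b)$ for each $b\in B_P$. A {\em solution} is a plane bichromatic tree on $P$ in which red points have degree at most $2$ and each blue point $b$ has degree at most $f(b)$. The instance is {\em feasible} if
\begin{equation}\label{feasible}
|B_P|-1\;\leqslant\;|R_P|\;\leqslant\;1+\sum_{b\in B_P}(f(b)-1).
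\end{equation}
This is \eqref{count} with all red bounds equal to $2$. To {\em charge} a blue point is to decrease its capacity by one, thereby reserving an edge for later use.

Given a feasible instance with all capacities at least $2$, we assign integer {\em weights} $w$ as follows. Red points get weight $-1$. If $|R_P|>|B_P|$, we choose $1\leqslant w(b)\leqslant f(b)-1$ so that the total weight $w(P)$ is $-1$; this is possible by \eqref{feasible}. Otherwise all blue points get weight $1$, and $w(P)\in\{0,1\}$. Along any ordering of the points, the weight of a prefix decreases only at red points, and only by one.

Since $|R_Z|=w(B_Z)-w(Z)$ for all $Z\subseteq P$, we have the following.

\begin{observation}\label{weights}
Let $Z\subseteq P$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $|R_Z|-|B_Z|\geqslant -w(Z)$.
\item If $w(Z)\geqslant k-1$, then the upper bound in \eqref{feasible} holds for $Z$ after any $k$ charges.
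\item If $j\geqslant 1$ and $-j\leqslant w(Z)\leqslant 0$, then $Z$ together with one more blue point of capacity $j$ is feasible.
\end{enumerate}
\end{observation}

Thus a set of weight $-1$, $0$, or $1$ is feasible after at most $0$, $1$, or $2$ charges, respectively, and in the first two cases $|R_Z|\geqslant|B_Z|$. We use this without further mention.

\subsection{Pockets}

Let $X$ and $Y$ be non-empty sets lying to the left and to the right of the vertical line through a point $c$, with no two points on a vertical line. Put $X^+=X\cup\{c\}$ and $Y^+=Y\cup\{c\}$. The {\em roof} is the lower hull of $X^+$ followed by the lower hull of $Y^+$. A segment or a ray is {\em low} if no point of it, other than an endpoint, is on or above the roof. A low segment meets $\CH{X^+}$ and $\CH{Y^+}$ at most in its endpoints.

Suppose that $c$ is not on the lower hull of $X^+\cup Y^+$, and let $uv$, with $u\in X$ and $v\in Y$, be the edge of that lower hull below $c$. The {\em pocket} of $(X,c,Y)$ is the simple polygon bounded by $uv$ and the part of the roof between $u$ and $v$. This part consists of the {\em left chain} from $u$ to $c$ and the {\em right chain} from $c$ to $v$.

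Consider any triangulation of the pocket. A segment between two vertices of the same chain lies in $\CH{X^+}$ or in $\CH{Y^+}$. Therefore every diagonal joins a point of $X$ to a point of $Y$. We call $uv$ and the diagonals {\em rungs}. Rungs are low and do not cross each other. The rungs and the triangles are linearly ordered, starting from $uv$. Along this order the left endpoints of the rungs move to the right, and the right endpoints move to the left.

Every triangle except the last is bounded by two rungs and a chain edge. The chain edge is its {\em base}, and the opposite vertex is its {\em apex}. The last triangle is $\lambda c\rho$, where $\lambda$ and $\rho$ are the left and right neighbors of $c$ on the roof. We declare its base to be $\lambda c$ and its apex to be $\rho$.

\section{Plane Bichromatic Trees with Red Degree Two}\label{core}

In this section we prove the following case of Theorem~\ref{main}.

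\begin{theorem}\label{two}
Every feasible instance in which all capacities are at least $3$ has a solution.
\end{theorem}

The induction uses two types of instances.
\begin{description}
\item[Type A.] There are blue vertices $y$ and $s$ of $\CH{P}$, possibly equal, that are joined by a hull path of blue points. They have capacity at least $2$, and all other capacities are at least $3$.
\item[Type B.] There is a blue vertex $y$ of $\CH{P}$ that has capacity $1$ and sees a red vertex of $\CH{P-y}$. All other capacities are at least $3$.
\end{description}

\begin{proposition}\label{AB}
Every feasible instance of type A or type B has a solution.
\end{proposition}

We use induction on the number $m$ of points. The case $m=1$ is trivial. From here until the end of Section~\ref{secA}, let $m\geqslant 2$ and assume that the proposition holds for fewer than $m$ points. We begin with two facts that are used repeatedly.

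\begin{lemma}\label{leaf}
Let $Z$ be a feasible instance with at most $m$ points and $|R_Z|\geqslant|B_Z|$. Suppose that a hull path of $Z$ leads from a red point $x$ to a blue point $s$, and that all its vertices other than $x$ are blue. If $f(s)\geqslant 2$ and all other capacities are at least $3$, then $Z$ has a solution in which $x$ is a leaf.
\end{lemma}

\begin{proof}
The set $Z-x$ is feasible after any one charge. Let $z$ be the neighbor of $x$ on the path. If $z\neq s$ or $f(s)\geqslant 3$, then $Z-x$ with $z$ charged is of type A. We solve it and add $xz$.

Now let $z=s$ and $f(s)=2$. We may assume $|Z|\geqslant 3$. Since $xs$ is an edge of $\CH{Z}$, the point $x$ sees both ends of an edge $sz'$ of $\CH{Z-x}$. If $z'$ is red, then $Z-x$ with $s$ charged is of type B; we solve it and add $xs$. If $z'$ is blue, then $Z-x$ with $z'$ charged is of type A; we solve it and add $xz'$.
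\end{proof}

An application of Lemma~\ref{leaf} is called {\em solving $Z$ with leaf $x$}. If all capacities are at least $3$, it suffices that $x$ has a blue neighbor on $\CH{Z}$.

\begin{observation}\label{double}
Suppose that all capacities in $Z$ are at least $3$. Let $a$ and $e$ be joined by a blue hull path, and let $e$ have a red neighbor on $\CH{Z}$. If we charge $a$ and $e$ once each (so $e$ twice if $a=e$), then we obtain an instance of type A or type B.
\end{observation}

\subsection{Instances of Type B}\label{secB}

Let $P$ be a feasible instance of type B with $m$ points, and let $W=P-y$. Then $W$ is feasible and $|R_W|\geqslant|B_W|$. If $W$ has no blue point, then it is a single red point, which we join to $y$. Assume that $W$ has a blue point.

Take a line through $y$ that has $W$ strictly on one side, and send it to infinity by a projective transformation. We can arrange that the segments from $W$ to $y$ become vertical rays pointing down. Convexity and crossings are preserved, and the vertices seen by $y$ are those of the lower hull of $W$. One of them is red.

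If the lower hull of $W$ also has a blue vertex, then it has a red vertex $x$ with a blue neighbor. We solve $W$ with leaf $x$ and add $yx$. Next, suppose that the lower hull of $W$ is red, but that for some red point $p$ the lower hull of $W-p$ has a blue vertex $z$. Then $p$ lies below a lower supporting line of $W-p$ at $z$. We solve $W-p$ with $z$ charged, which is of type A, and add $yp$ and $pz$. Thus we may assume:
\begin{equation}\label{red}
\text{The lower hulls of $W$ and of $W-p$, for every red $p$, have only red vertices.}
\end{equation}

Assign weights to $W$, and let $t=w(W)\in\{-1,0\}$. Order $W$ from left to right. The first and the last point are red, so the prefix that omits the last point has weight $t+1\geqslant 0$. Let $c$ be the first point at which the prefix weight becomes non-negative. Then $c$ is blue, and the sets $X$ and $Y$ of points to its left and right are non-empty. Put $i=-w(X)$ and $j=-w(Y)$, so that $i+j=w(c)-t$. If $t=-1$, then $i,j\geqslant 1$. If $t=0$, then all blue weights are $1$, and $i=1$ and $j=0$.

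Triangulate the pocket of $(X,c,Y)$. By \eqref{red}, $u$ and $v$ are red. A {\em run} is a maximal blue subpath of one of the two chains. A {\em link} is a triangle whose apex is blue and whose base has one red and one blue endpoint.

In each case below we solve two smaller instances, one inside $X^+$ and one inside $Y^+$. We connect the two trees and $y$ by edges that are low or lie on the roof. Hence only crossings among the added edges need to be excluded. These will be rungs, roof edges, and one downward ray, except in Case~6.3.

\case{Case 1:} $i,j\geqslant 2$. Solve $Y^+$ with capacity $j$ at $c$; this is of type A. In $X^+$, charge $c$ a total of $j$ times, which leaves it capacity at least $w(c)+1-j=i\geqslant 2$. Since $w(X^+)=j-1$ and $w(X)\leqslant-2$, Observation~\ref{weights} shows that $X^+$ is feasible and has more red than blue points. Let $r'$ be the last red vertex of the left chain. Solve $X^+$ with leaf $r'$, taking $s=c$ in Lemma~\ref{leaf}, and add $yr'$.

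\medskip
If Case 1 does not apply, we may assume $j=-t$, by reflecting the plane if $t=-1$ and $i=1$. From now on,
\[
w(X^+)=0,\qquad w(Y)=t,\qquad i=w(c).
\]

\case{Case 2:} $\rho$ is red. Solve $Y^+$ with capacity $1$ at $c$; this is of type B. In $X^+$, charge $c$ once and proceed as in Case~1.

\case{Case 3:} Some link has its base on the right chain. Let $x$ be the red end of the base and $a$ the apex. Both ends of the base are in $Y$. Solve $Y$ with leaf $x$. Let $r'$ be the last red vertex before $a$ on the left chain. Solve $X^+$ with $a$ charged and with leaf $r'$. Add $xa$ and $yr'$. The ray $yr'$ lies to the left of the rung $xa$.

\medskip
In the remaining cases $\rho$ is blue, and every link has its base on the left chain. {\em A link exists.} Indeed, if $\lambda$ is red, then the last triangle is a link. Otherwise the last rung has two blue ends and the first rung has two red ends. Then the triangle just before the first rung with two blue ends is a link.

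If $t=-1$ and $i=1$, then $w(X)=w(Y)$ and the two sides play the same role. We are then done by the mirror image of Case~2 if $\lambda$ is red, and by the mirror image of Case~3 otherwise. Three possibilities are left.

\case{Case 4:} $t=0$. Take a link, with red vertex $x$ and apex $a$. Let $r$ be the first red vertex to the right of $a$ on the right chain. Both $X^+$ and $Y$ have weight $0$. Solve $X^+$ with leaf $x$, and solve $Y$ with $a$ charged and with leaf $r$. Add $xa$ and $yr$. The ray $yr$ lies to the right of the rung $xa$.

\case{Case 5:} $t=-1$ and $i\geqslant 3$. Let $e$ be the right end of the run of the right chain that contains $c$. Since $\rho$ is blue, $e\neq c$. Let $r$ be the right neighbor of $e$, and let $p$ be the apex of the triangle with base $er$. This triangle is not a link, so $p$ is red.

Since $w(X-p)=-(i-1)$, we can solve $X^+-p$ with capacity $i-1\geqslant 2$ at $c$. In $Y^+$, charge $c$ a total of $i-1$ times and charge $e$ once. Both points keep capacity at least $2$. Since $w(Y^+)=i-1$ and $w(Y)=-1$, this instance of type A is feasible. Solve it, and add $yp$ and $pe$.

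\case{Case 6:} $t=-1$ and $i=2$. Here $w(X)=-2$, $w(c)=2$, and $w(Y)=-1$. Let $\Delta$ be the {\em first} link. Let $x$ and $z$ be the red and the blue end of its base, and let $a$ be its apex. Let $e$ be the right end of the run containing $a$, let $r$ be the right neighbor of $e$, and let $p$ be the apex of the triangle with base $er$. This triangle precedes $\Delta$. Hence $p$ is red, and $p$ is not to the right of either $x$ or $z$. Note that
\[
w(X-p)=w(Y)=-1\qquad\text{and}\qquad w(X^+-p)=w(Y^+)=1.
\]

\case{Case 6.1:} $p\neq x$. Then $p$ is strictly to the left of $x$ and $z$.

If $z\neq c$, solve $X-p$ with leaf $x$. Solve $Y^+$ with $a$ and $e$ charged, using Observation~\ref{double}. Add the ray $yp$ and the rungs $pe$ and $xa$. The ray lies to the left of $xa$.

If $z=c$, then $a=\rho$ and $c$ sees the red point $x$. Solve $X^+-p$ with capacity $1$ at $c$, which is of type B. Solve $Y^+$ with $c$ and $e$ charged. Add $yp$ and $pe$.

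\medskip
Now let $p=x$. Then $z$ is the right neighbor of $p$. Let $p^-$ be the left neighbor of $p$ on the lower hull of $X^+$, if there is one.

\case{Case 6.2:} $p=x$, and $p^-$ exists and is blue. By \eqref{red}, $p^-$ is on the left chain. Let $e'$ be the left end of its run, and let $r'$ be the left neighbor of $e'$. The triangle with base $r'e'$ precedes the triangle $per$, and hence precedes $\Delta$. Therefore its apex $q\in Y$ is red, and $q$ is to the right of $e$.

Solve $Y-q$, which has weight $0$, with $e$ charged. Solve $X^+-p$ with $p^-$ and $e'$ charged, using Observation~\ref{double}. Add the ray $yq$, the rungs $qe'$ and $pe$, and the roof edge $p^-p$. The ray lies to the right of $pe$.

\case{Case 6.3:} $p=x$, and $p^-$ is red or does not exist. Deleting $p$ replaces it, on the lower hull of $X^+$, by a path that ends at $z$. This path starts at $p^-$, or at the leftmost point of $W-p$ if $p^-$ does not exist. In both cases its first vertex is red, by \eqref{red}. Let $r'$ be its last red vertex and let $e'$ be the next vertex. All vertices from $e'$ to $z$ are blue.

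From now on, the words roof, low, and pocket refer to $(X-p,c,Y)$. The point $p$ is not on or above the roof. The segments $pr'$ and $pe'$ are low, because they end on the new path. The segments $pe$ and $pr$ are low, because they were rungs.

If $e'=c$, then $z=c$, and $c$ sees the red point $r'$. We finish as in the second part of Case~6.1. So assume $e'\neq c$.

By \eqref{red}, the first rung of the new pocket has red ends, and the blue vertices of the roof all lie on its chains. Hence $r'e'$ and $er$ are chain edges. If $z\neq c$, then the old rung $za$ is a diagonal of the new pocket, and we choose a triangulation that contains it. If $z=c$, we choose any triangulation.

Consider the later of the two triangles with bases $r'e'$ and $er$, and let $a'\neq c$ be its apex. If its base is $r'e'$, then $a'$ is not to the right of $e$. Moreover, when $z\neq c$, the triangle precedes the rung $za$, so $a'$ is not to the left of $a$. Thus $a'$ belongs to the run of $e$. In the same way, if the base is $er$, then $a'$ belongs to the run of $e'$. We treat the two alternatives together with this notation:
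\[
\begin{array}{c|ccccc}
\text{base}& g & h & e^* & U & V\\ \hline
r'e' & r' & e' & e & X-p & Y^+\\
er & r & e & e' & Y & X^+-p
\end{array}
\]
In both rows, $U$ and $V$ partition $W-p$, with $w(U)=-1$ and $w(V)=1$. The segment $gh$ is an edge of $\CH{U}$, with $g$ red and $h$ blue. The points $a'$ and $e^*$ are joined by a blue hull path of $V$, and $e^*$ has a red neighbor on $\CH{V}$. Finally, $a'$ lies horizontally between $c$ and $e^*$, or equals $e^*$.

\begin{itemize}
\item {\em The rung $ga'$ does not pass below $p$.} Solve $U$ with leaf $g$, and solve $V$ with $a'$ and $e^*$ charged. Add $yp$, $pe^*$, and $ga'$.

By assumption, the ray $yp$ misses $ga'$. Let $D$ be the region between $ga'$ and the part of the roof above it. The point $p$ is not in $D$, and $e^*$ is either equal to $a'$ or not in $D$. If the low segment $pe^*$ crossed $ga'$, it would enter $D$ and could leave only by crossing $ga'$ again. So there is no crossing.

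\item {\em The rung $ga'$ passes below $p$.} Then $g,p,a',e^*$ appear in this horizontal order, or its reverse, possibly with $a'=e^*$. The point $a'$ is on the roof, so it is on or above the low segment $pe^*$. Since $p$ is above $ga'$, it follows that $p$ is above $ge^*$. Thus $ge^*$ runs below the low segments $gp$ and $pe^*$, and is itself low.

Solve $U-g$, which has weight $0$, with $h$ charged. Solve $V$ with $e^*$ charged twice, using Observation~\ref{double}. Add $yg$, $ge^*$, $e^*p$, and $ph$.

The roof vertex $h$ lies horizontally between $g$ and $e^*$. So $h$, like $p$, is above $ge^*$, and $ph$ does not cross $ge^*$. The ray $yg$ has the other three added edges on one side. All remaining pairs of added edges share an endpoint.
\end{itemize}

In every case the result is a plane spanning tree. Each red endpoint of an added edge is either a leaf that receives one edge, or a deleted point that receives two. Each added edge at a blue point of $W$ has been reserved by a charge. When $c$ belongs to both instances, its two capacities add up to $f(c)$. Thus every feasible instance of type B with $m$ points has a solution.

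\subsection{Instances of Type A}\label{secA}

Let $P$ be a feasible instance of type A with $m$ points. If one of $y$ and $s$ has capacity at least $3$, we may replace it by the other. So we assume that either $y=s$, or $f(y)=f(s)=2$ and hence $w(y)=w(s)=1$. Let $t=w(P)$, and put
\[
\theta=\begin{cases}-2&\text{if } t=-1,\\ -1&\text{if } t\in\{0,1\}.\end{cases}
\]

If $y=s$, let $h=y$. Otherwise let $h$ be the neighbor of $s$ on the blue hull path from $y$ to $s$. When $h\neq y$, let $C$ be the set of points of $P$ that the line through $y$ and $h$ strictly separates from $s$. The vertices of $\CH{P}$ in $C$ are the inner vertices of the path from $y$ to $h$.

\case{Case 1:} $h=y$, or $w(C)>\theta$. We cut off one subtree at $h$. Order $P-h$ radially around $h$, starting with $s$ if $s\neq y$.

Suppose first that $\theta=-1$ and that the first point is red. Then $h=y=s$, and $w(P-y)=t-1\in\{-1,0\}$. Lowering the capacity of $y$ to $1$ gives a feasible instance of type B, which Section~\ref{secB} solves.

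Otherwise, let $Q$ be the longest prefix all of whose prefixes have weight greater than $\theta$. It is non-empty. If $Q\neq P-h$, then the next point is red and $w(Q)=\theta+1$. If $Q=P-h$, then $\theta+1\leqslant w(Q)\leqslant t-1$, which forces $t=1$ and again $w(Q)=\theta+1$. The last point of $Q$ is red, since otherwise the prefix before it would have weight at most $\theta$.

If $h\neq y$, then the points after $y$ are exactly those of $C$. The prefix before $y$ has weight
\[
t-w(h)-w(y)-w(C)\;\leqslant\; t-\theta-3\;\leqslant\;\theta ,
\]
and therefore $y\notin Q$.

We attach $Q$, which has weight $-1$ or $0$, to $h$ by one edge. If $y=s$, we solve $Q\cup\{h\}$ with capacity $1$ at $h$. This is of type B and has at most $m$ points. If $y\neq s$, then the part of $\CH{Q}$ seen from $h$ leads from $s$ to the red last point of $Q$. Let $x$ be the first red vertex on it. We solve $Q$ with leaf $x$ and add $hx$.

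It remains to solve $P\setminus Q$ with $h$ charged. This set has weight $t-\theta-1\in\{0,1\}$, so it is feasible. If it consists of $h$ alone, there is nothing to do. If $h\neq y$, it is of type A, with the blue path from $y$ to $h$. If $h=y$, it is of type A or B, because $h$ sees the red point that follows $Q$. The two trees lie in wedges that meet only in $h$, so their union is a solution.

\case{Case 2:} $h\neq y$ and $w(C)\leqslant\theta$. We cut the blue path in two. Order $P-y$ radially around $y$, starting with the neighbor of $y$ on the path. Then $C$ is a prefix. Let $c$ be the first point at which the prefix weight equals $\theta$. It is a red point of $C$, and hence lies in the interior of $\CH{P}$. Let $X$ consist of $y$ and the points before $c$, and let $Y$ consist of the points after $c$. Then
\[
w(X)=\theta+2\in\{0,1\}\qquad\text{and}\qquad w(Y)=t-\theta-1\in\{0,1\}.
\]

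The ray from $y$ through $c$ leaves $\CH{P}$ through an edge $uv$ of the path from $y$ to $h$, with $u\in X$ and $v\in Y$. Here $u\neq y$ and $v\neq s$. Rotate the line through $y$ and $c$ slightly about $c$, so that it strictly separates $X$ from $Y$ and is not parallel to any line through two points of $P$. Choose coordinates in which this line is vertical, $X$ is on its left, and $uv$ is below $c$.

Triangulate the pocket of $(X,c,Y)$. Its first rung $uv$ has blue ends, and $c$ is red. The inner vertices of the two chains lie in the interior of $\CH{P}$, so neither $y$ nor $s$ is on a chain. Consider the first triangle that has a red vertex $x$. This vertex is an end of the base, and the apex $a$ is blue. All vertices of earlier triangles are blue. In what follows, $(X,y)$ and $(Y,s)$ play the same role, so assume that the base is on the left chain.

The left chain from $x$ back to $u$, followed by the path from $u$ to $y$, is a hull path of $X^+$ that is blue except for $x$. Since $w(X^+)\in\{-1,0\}$, we can solve $X^+$ with leaf $x$. The right chain from $a$ to $v$, followed by the path from $v$ to $s$, is a blue hull path of $Y$, and $a\neq s$. Thus $Y$ with $a$ charged is a feasible instance of type A, and we solve it. The segment $xa$ is a rung or the edge $c\rho$, so it meets $\CH{X^+}$ only in $x$ and $\CH{Y}$ only in $a$. Adding it gives a solution.

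\medskip
This completes the induction and the proof of Proposition~\ref{AB}.

\subsection{Proof of Theorem~\ref{two}}

If $\CH{P}$ has a blue vertex, then the instance is of type A. Assume that all vertices of $\CH{P}$ are red.

\case{Case 1:} $|R_P|\geqslant|B_P|$. Add a blue point $y$ of capacity $1$ outside $\CH{P}$, in general position. The new instance is feasible and of type B. Solve it and delete the leaf $y$.

\case{Case 2:} $|R_P|=|B_P|-1$. All blue weights are $1$. Let $r$ be a vertex of $\CH{P}$, and order $P-r$ radially around $r$. Its total weight is $2$. Let $z'$ be the first point at which the prefix weight equals $2$, and let $z$ be the point before it. Both are blue. Cut the order between $z$ and $z'$ into two sets, each of weight $1$. Solve the first with $z$ charged and the second with $z'$ charged; both are of type A. Adding $rz$ and $rz'$ gives a solution. \qed

\section{Proof of Theorem~\ref{main}}\label{general}

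We have seen that \eqref{count} is necessary. Assume that it holds, that is,
\[
|B|-1\leqslant\sum_{r\in R}(f(r)-1)\qquad\text{and}\qquad |R|-1\leqslant\sum_{b\in B}(f(b)-1).
\]
If $|R|\geqslant|B|-1$, then Theorem~\ref{two} gives the desired tree.

Suppose that $|R|<|B|-1$. We use a form of the unify method of~\cite{Biniaz}. Choose integers $1\leqslant\mu(r)\leqslant f(r)-1$, for $r\in R$, with sum $|B|-1$. Replace each $r$ by $\mu(r)$ red copies in a small disk around $r$, keeping general position. Take the disks so small that any two crossing red--blue segments still cross when their red ends move within the disks. The new instance has $|B|-1$ red points, so it is feasible. Let $T'$ be a solution given by Theorem~\ref{two}.

Now identify the copies of each red point, two at a time. Identifying two red vertices of a tree creates exactly one cycle, possibly of length two, and this cycle passes through the merged vertex. Delete an edge of the cycle at that vertex. This restores a tree and increases the degree of no other vertex. In the end we have a bichromatic tree $T$ on $R\cup B$ in which each $r\in R$ has degree at most
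\[
2\mu(r)-(\mu(r)-1)=\mu(r)+1\leqslant f(r),
\]
and each $b\in B$ has degree at most $f(b)$. Two crossing edges of $T$ would come from two crossing edges of $T'$. Hence $T$ is plane. \qed

\begin{proof}[Proof of Corollaries~\ref{cor-two}--\ref{cor-exact}]
If $|B|\leqslant|R|$, then $2|R|\geqslant n-1$ and $(\delta+1)|B|\geqslant n-1$. This gives Corollary~\ref{cor-two}.

In Corollary~\ref{cor-pair}, assume by symmetry that $\Delta_R\leqslant\Delta_B$. If $\Delta_R=1$, then the conditions force $|B|=1$, and the star works. Otherwise $\Delta_B\geqslant 3$, and Theorem~\ref{main} applies.

In Corollary~\ref{cor-exact} we have $2|B|\leqslant n-1$, and hence $2|R|\geqslant n-1$. Apply Theorem~\ref{main} with the bounds $d$ on $B$, and with the bound $2$ on $R$ if $d\geqslant 3$. For the other statement, use the bound $3$ on $R$ and exchange the colors. The blue degrees sum to $n-1$, so each of them equals its bound.
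\end{proof}

The same theorem handles any number of colors.

\begin{corollary}
Let $P$ be a set of $n\geqslant 2$ colored points in general position, and let $f\geqslant 3$ be an integer function on $P$. There is a plane spanning tree with degrees at most $f$, in which every edge joins two different colors, if and only if $\sum_{v\in P\setminus K}f(v)\geqslant n-1$ for every color class $K$.
\end{corollary}

\begin{proof}
The condition is necessary because every edge has an end outside $K$. For the converse, if some class has at least $(n-1)/3$ points, let $R$ be that class. Otherwise, add classes to $R$ one at a time until $|R|\geqslant(n-1)/3$; then $|R|<2(n-1)/3$. In both cases $R$ and $B=P\setminus R$ satisfy \eqref{count}, and Theorem~\ref{main} applies.
\end{proof}

\section{Conclusion}

We showed that forbidding crossings does not restrict the degree bounds that a bichromatic tree can meet, as long as the bounds are at least two for one color and at least three for the other. Among uniform bounds, the alternating Hamiltonian path is the only exception. The proof is constructive and gives a polynomial-time algorithm; we have not tried to match the near-linear running time of~\cite{Biniaz}.

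For $|R|\geqslant 2|B|+1$, Corollary~\ref{cor-exact} gives a tree with red degrees at most two in which the blue degrees differ by at most one. For $|R|=|B|+1$, such a tree would be a Hamiltonian path, which need not exist. It remains open for which ratios between $1$ and $2$ such a tree always exists.

\end{document}
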